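\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\av}{\mathbf a}

\begin{document}

\title{On a sieve problem of Duke, Friedlander and Iwaniec}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a non-negative sequence has Type I estimates up to $x^{1/2}$ and Type II estimates up to $x^\nu$. Ford and Maynard predicted that the optimal bounds for its sum over primes are the same as in the divisor-bounded version of the problem. We disprove this for both the upper and the lower bound. We also show that the threshold in $\nu$ for detecting primes, asked for by Duke, Friedlander and Iwaniec, lies between $0.1634$ and $0.165$.
\end{abstract}

\maketitle

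\section{Introduction}

A standard way to count the primes in a sequence $(a_n)$ is to compare it with a simpler sequence $(b_n)$. Let both be non-negative and supported on $(x/2,x]$, and put $w_n=a_n-b_n$. One tries to prove, for a large constant $B$, the Type I estimate
\begin{equation}\tag{I}
\sum_{m\le x^\gamma}\tau(m)^B\max_{I\text{ interval}}\Bigl|\sum_{n\in I}w_{mn}\Bigr|\le \frac{x}{\log^Bx}
\end{equation}
and, for all complex $|\alpha_m|\le\tau(m)^B$ and $|\beta_n|\le\tau(n)^B$, the Type II estimate
\begin{equation}\tag{II}
\Bigl|\sum_{(x/2)^\theta<m\le x^{\theta+\nu}}\ \sum_n\alpha_m\beta_nw_{mn}\Bigr|\le\frac{x}{\log^Bx}.
\end{equation}
Ford and Maynard \cite{FM} introduced the best constants $C^\pm(\gamma,\theta,\nu)$ for which these estimates imply
$$
(C^-+o(1))\sum_pb_p\le\sum_pa_p\le(C^++o(1))\sum_pb_p ,
$$
as $x\to\infty$ and then $B\to\infty$. They write $C^\pm_{\rm bd}(\gamma,\theta,\nu;\varrho)$ for the best constants when also $|w_n|\le\tau(n)^\varrho$, where $\varrho\ge1$ is fixed.

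These definitions include some side conditions, of which we use only the following.
\begin{itemize}
\item[(b1)] $\sum_pb_p\ge x(\log x)^{-O(1)}$. For $C^\pm_{\rm bd}$ the normalisation is $\sum_pb_p\gg_\varrho x/\log x$, so that the divisor bound cannot be met by rescaling.
\item[(b2)] For $n=p_1\cdots p_k$ with $x^\nu<p_1\le\dots\le p_k$, put mass $b_n/\sum_pb_p$ at the point $(\log p_i/\log n)_{i\le k}$. The resulting measures converge weakly to $du_1\cdots du_{k-1}/(u_1\cdots u_k)$.
\end{itemize}
Our examples have $b_n=1$ and $w_n$ bounded, so they meet all the side conditions.

The family $\gamma=\frac12$, $\theta=0$ occurs in the work of Duke, Friedlander and Iwaniec \cite{DFI} on roots of quadratic congruences, and in that of Sarnak and Ubis \cite{SU} on the horocycle flow. In these applications $w_n$ is divisor bounded and the exponents suffer small losses. We therefore put
$$
C^\pm(\nu)=C^\pm(\tfrac12,0,\nu),\qquad
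C^\pm_\varrho(\nu)=\lim_{\eps\to0^+}C^\pm_{\rm bd}(\tfrac12-\eps,\eps,\nu-2\eps;\varrho).
$$
It was shown in \cite{DFI} that $C_1^-(\frac15)\ge0.23$, and the problem was posed there of finding the infimum of the $\nu$ for which a positive lower bound holds. By \cite[Theorem 2.7]{FM}, this infimum lies in $[0.1616,0.1663]$. The same theorem shows that for $\frac15\le\nu<\frac13$ both $C^-(\nu)$ and $C^-_\varrho(\nu)$ are equal to
$$
S(\nu)=1-2\iint\limits_{\substack{\nu\le u_1\le u_2\le u_3\le1/2\\u_1+u_2+u_3=1}}\frac{du_1\,du_2}{u_1u_2u_3}.
$$
Just before that theorem, Ford and Maynard state their belief that $C^\pm(\nu)=C^\pm_\varrho(\nu)$ for all $\nu$. We show that this fails for each sign and every $\varrho$.

\begin{theorem}\label{t1}
Fix $\varrho\ge1$, and let $\delta>0$ be sufficiently small.

{\rm(i)} If $\nu=(1-\delta)/5$, then
$$
S(\nu)-3.8\,\delta^2\le C^-(\nu)\le S(\nu)-2.4\,\delta^2,\qquad C^-_\varrho(\nu)\ge S(\nu)-O_\varrho(\delta^4).
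$$

{\rm(ii)} If $\nu=(1-\delta)/3$, then
$$
C^+(\nu)\ge1+\tfrac43\delta,\qquad C^+_\varrho(\nu)\le1+O_\varrho(\delta^2).
$$
In particular, $C^-(\nu)<C^-_\varrho(\nu)$ for all $\nu$ slightly below $\frac15$, and $C^+(\nu)>C^+_\varrho(\nu)$ for all $\nu$ slightly below $\frac13$.
\end{theorem}

The two bounds for $C^-(\nu)$ remain useful far from $\frac15$. They improve both ends of the interval in \cite{FM}, reducing its length to about a third.

\begin{theorem}\label{t2}
Let $\varrho\ge1$. Both $C^-(\nu)$ and $C^-_\varrho(\nu)$ are positive for $\nu\ge0.165$, and both vanish for $\nu<0.1634$.
\end{theorem}

We do not determine the threshold exactly. Also, each of our examples is bounded, so Theorem \ref{t1} is consistent with $C^\pm_\varrho(\nu)$ tending to $C^\pm(\nu)$ as $\varrho\to\infty$.

We work within the scheme of \cite{FM}, in which sieve weights need the correct sign only on integers free of small prime factors. The method of defining $w_n$ by functions of $\log p/\log n$, so that (I) becomes a system of integral equations, is due to Ford \cite{F} and was developed further in \cite{FM}. The new ingredients are the inequality in Lemma \ref{cover} and the choice of densities in Section 4.

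\section{General plan}

All components of our vectors are at least $\nu$. We write $|\uu|$ for the sum of the components of $\uu$, $\Pi(\uu)$ for their product, and $(\av,\vv)$ for a concatenation. Integrals over $|\uu|=t$ are taken with respect to all but one of the components; for a vector with one component, the integral is the value at $t$.

Let $F$ be a symmetric function on vectors of sum $1$. Put
$$
\int F=\sum_{k\ge1}\frac1{k!}\int_{\substack{\dim\uu=k\\|\uu|=1}}F(\uu),\qquad
R_F(\av)=\sum_{r\ge1}\frac1{r!}\int_{\substack{\dim\vv=r\\|\vv|=1-|\av|}}F(\av,\vv).
$$
If $\lambda$ is symmetric and supported on $|\av|<\frac12$, then
\begin{equation}\label{dual}
\int F(\uu)\sum_{\av\subseteq\uu}\lambda(\av)=\sum_{j\ge0}\frac1{j!}\int_{\dim\av=j}\lambda(\av)R_F(\av)\,d\av .
\end{equation}
The sequence $b_n$ corresponds to $F=1/\Pi$, for which
$$
R_{1/\Pi}(\av)=\rho(\av):=\frac{W(1-|\av|)}{\Pi(\av)},\qquad W(t)=\frac{\omega(t/\nu)}{\nu}.
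$$
Here $\omega$ is Buchstab's function. We need the following standard bounds (see \cite{CG}).

\begin{lemma}\label{buch}
We have $0.5\le\omega(u)\le0.57$ for $u\ge2$, and $0.5607\le\omega(u)\le0.5644$ for $u\ge3$.
\end{lemma}

Call a vector of sum $1$ \emph{balanced} if all its components are less than $\frac12$. The truncated M\"obius sum is modelled by
$$
M(\uu)=\sum_{\av\subseteq\uu,\ |\av|<1/2}(-1)^{\dim\av}.
$$
Suppose that $\uu$ has $k$ components and no subsum equal to $\frac12$. Then:
\begin{itemize}
\item $M(\uu)=1$ if $k=1$;
\item $M(\uu)=0$ if $k\ge2$ and $\uu$ is not balanced;
\item $M(\uu)=0$ if $k$ is even, by pairing each subvector with its complement;
\item $M(\uu)=-2$ if $k=3$ and $\uu$ is balanced;
\item $M(\uu)=6-2t(\uu)$ if $k=5$ and $\uu$ is balanced, where $t(\uu)$ is the number of triples of components with sum less than $\frac12$.
\end{itemize}
When $\frac17<\nu<\frac15$ there are no other cases, and we put
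$$
\delta=1-5\nu,\qquad T(\nu)=\int\frac M\Pi=S(\nu)+\frac1{5!}\int_{\dim\uu=5}\frac{6-2t(\uu)}{\Pi(\uu)} .
$$

The estimates (I) and (II) force $M$ to have the same total against $a_n$ as against $b_n$. To make the sum over primes small, one should therefore put as much mass as possible on products of five primes. This mass is limited by the densities $\rho(u_1,u_2)$ prescribed for pairs of prime factors. In Section 3 we bound the mass from above, and in Section 4 we construct a sequence which comes close to the bound. The mass can be of order $\delta^2$, although products of five primes occupy a region of volume only about $\delta^4$. This is the source of Theorem \ref{t1}(i).

\begin{lemma}\label{T}
For $\frac16\le\nu<\frac15$ we have $0\le T(\nu)-S(\nu)\ll\delta^4$. Moreover,
$$
T(\nu)>0.1550\quad(0.165\le\nu<\tfrac15),\qquad T(0.1634)<0.1476 .
$$
\end{lemma}

\begin{proof}
The first assertion holds because $t(\uu)=0$ when $\nu\ge\frac16$.

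In the definition of $S$, integrate over $u_2$ and put $v=u_1/(1-u_1)$. With $v_0=\nu/(1-\nu)$, the double integral becomes
$$
\int_{v_0}^{1/3}\log\frac{1+v}{1-v}\,\frac{dv}v+\int_{1/3}^{1/2}\log\frac{1-v}v\,\frac{dv}v .
$$
The classical identities ${\rm Li}_2(\frac12)=\frac{\pi^2}{12}-\frac12\log^22$ and $2\,{\rm Li}_2(\frac13)-{\rm Li}_2(-\frac13)=\frac{\pi^2}6-\frac12\log^23$ now give
$$
S(\nu)=1-\frac{\pi^2}6+4\sum_{j\ge0}\frac{v_0^{2j+1}}{(2j+1)^2}.
$$
Thus $S'\ge4$, $S(0.165)=0.14896\ldots$ and $S(0.1634)=0.13968\ldots$.

On vectors with five components write $1/\Pi=5^5e^X$, where $X=-\sum\log(5u_i)\ge0$. These vectors form a simplex of volume $\delta^4/24$. If $\mathbb E$ denotes the mean over this simplex, then
\begin{equation}\label{five}
\frac1{5!}\int_{\dim\uu=5}\frac6{\Pi(\uu)}=\frac{625}{96}\,\delta^4\,\mathbb Ee^X .
\end{equation}
For $\nu\ge0.165$ we have $\frac12-3\nu\le0.005$. By \eqref{dual}, the term $2t(\uu)$ then contributes at most $2\cdot0.005^3\cdot0.57/(36\nu^4)<10^{-5}$. Hence
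$$
T(\nu)\ge S(\nu)+6.51\delta^4-10^{-5}.
$$
The right side increases with $\nu$ and exceeds $0.1550$ at $\nu=0.165$.

Now let $\nu=0.1634$, so that $\delta=0.183$. The numbers $y_i=5u_i-1$ satisfy $y_i\ge-\delta$, $\sum y_i=0$ and $\mathbb Ey_i^2=2\delta^2/3$. Since $y-\log(1+y)\le y^2/(2-2\delta)$ for $y\ge-\delta$, we get $\mathbb EX<0.0684$. By convexity, $e^X\le(1-\delta)^{-4}(1+4\delta)^{-1}<1.3$, and so $e^X\le1+1.15X$. Thus $\mathbb Ee^X<1.08$, and \eqref{five} is less than $0.0079$.
\end{proof}

\section{The sieve weights}

Let $\eps\ge0$ be small, and assume (I) and (II) with the parameters $(\frac12-\eps,\eps,\nu-2\eps)$. Put $z=x^{\nu-2\eps}$. Call an integer \emph{rough} if all its prime factors exceed $z$. The first lemma is a form of the fundamental theorem of Harman's sieve \cite{H}; we include the short proof.

\begin{lemma}\label{harman}
If $\lambda_d\ll1$ and $B\ge2$, then
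$$
\sum_{n\ {\rm rough}}w_n\sum_{\substack{d\mid n\\ d\le\min(\sqrt n,\ x^{1/2-2\eps})}}\lambda_d\ll x(\log x)^{2-B}.
$$
\end{lemma}

\begin{proof}
Write $n=dm$ with $d$ rough and $m\ge d$. Detect the roughness of $m$ by $\sum\mu(e)$, taken over the divisors $e$ of $m$ composed of primes at most $z$. The terms with $e\le x^\eps$ are covered by (I).

If $e>x^\eps$ is squarefree, list its prime factors in increasing order. Let $e_1$ be the shortest initial product exceeding $x^\eps$, so that $x^\eps<e_1\le x^{\nu-\eps}$. Write $e=e_1e_2$ and $m=er$. Only two conditions link $e_1$ with $(d,e_2,r)$. The first is $e_1\ge\lceil d/(e_2r)\rceil$. The second is that the least prime factor of $e_2$, taken to be $\lceil x\rceil$ if $e_2=1$, exceeds the largest prime factor of $e_1$.

We separate the variables in both conditions by the identity
$$
1_{h\ge0}=\int_0^1e^{2\pi ihy}\sum_{0\le j\le2x}e^{-2\pi ijy}\,dy\qquad(h\in\mathbb Z,\ |h|\le2x),
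$$
whose kernel has $L^1$ norm $O(\log x)$. What remains is a bilinear form in $e_1$ and $N=de_2r$, with coefficients $O(1)$ and $O(\tau(N)^2)$. Now apply (II).
\end{proof}

It follows that, for bounded $\lambda_d$,
\begin{equation}\label{vanish}
\sum_{n\ {\rm rough}}w_n\sum_{d\mid n,\ d\le\sqrt n}\lambda_d=\bigl(O_\varrho(\eps)+o(1)\bigr)\sum_pb_p
\end{equation}
in each of our two settings. For $\eps=0$ this is Lemma \ref{harman} together with (b1), and no bound on $w_n$ is needed. In the divisor-bounded setting, note also that $w_n\ll_\varrho1$ for rough $n$, and that only $O(\eps x/\log x)$ rough $n\le x$ have a divisor in $(x^{1/2-2\eps},x^{1/2}]$.

For $u_1,u_2\ge\nu$ put $\xi_i=(u_i-\nu)/\delta$, and define
$$
g(u_1,u_2)=\begin{cases}\frac83\max\bigl(0,\frac58-\xi_1-\xi_2\bigr)&\text{if }\xi_1,\xi_2\le\frac12,\\[2pt]0&\text{otherwise.}\end{cases}
$$

\begin{lemma}\label{cover}
If $u_1,\dots,u_5\ge\nu$ and $u_1+\dots+u_5\le1$, then $\sum_{i<j}g(u_i,u_j)\ge6$.
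\end{lemma}

\begin{proof}
We have $\xi_i\ge0$ and $\sum\xi_i\le1$. If all $\xi_i\le\frac12$, the ten pairs contribute at least $\frac83(\frac{50}8-4)=6$. If some $\xi_i>\frac12$, the other four have sum less than $\frac12$. The six pairs among these then contribute at least $\frac83(\frac{30}8-\frac32)=6$.
\end{proof}

\begin{theorem}\label{t3}
For $0.165\le\nu<\frac15$, both $C^-(\nu)$ and $C^-_\varrho(\nu)$ are at least $T(\nu)-G(\nu)$, where
$$
G(\nu)=\frac12\iint g(u_1,u_2)\rho(u_1,u_2)\,du_1\,du_2 .
$$
\end{theorem}

\begin{proof}
First let $\eps=0$. For rough $d$ take $\lambda_d=\mu(d)$, except that
$$
\lambda_{pq}=1-g\Bigl(\frac{\log p}{\log x},\frac{\log q}{\log x}\Bigr)\quad(p<q),\qquad\lambda_{p^2}=-64 .
$$
Put $H(n)=\sum_{d\mid n,\,d\le\sqrt n}\lambda_d$, so that $H(p)=1$. The support of $g$ lies in $u_1+u_2<0.45$. Thus the condition $d\le\sqrt n$ removes no term involving $g$.

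We claim that $H(n)\le0$ for every composite rough $n\in(x/2,x]$. Such an $n$ has at most six prime factors. If it is squarefree, the claim follows from the values of $M$, the inequality $g\ge0$ and Lemma \ref{cover}. If $p^2\mid n$ for some $p\le n^{1/4}$, it follows from $\tau(n)\le64$.

In the remaining case $n=p^jm$, where $p>n^{1/4}$, $j\in\{2,3\}$, and $m<\sqrt n$ is squarefree and coprime to $p$. Then
$$
\sum_{d\mid n,\ d\le\sqrt n}\mu(d)=\sum_{d\mid m}\mu(d)-\sum_{d\mid m,\ d\le\sqrt n/p}\mu(d).
$$
If $j=3$, then $m$ is $1$ or a prime, and this expression is at most $0$. If $j=2$, then $\sqrt n/p=\sqrt m$ and $m$ has at most three prime factors. The expression is again at most $0$ unless $m$ has exactly three, when it is at most $2$. In that case the three corresponding $\xi_i$ have sum at most $(\frac12-3\nu)/\delta<0.04$, and the three pairs among them give $\sum g>2$. This proves the claim.

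By the claim, \eqref{vanish}, (b2) and \eqref{dual},
$$
\sum_pa_p\ge\sum_{n\ {\rm rough}}a_nH(n)=\bigl(T(\nu)-G(\nu)+o(1)\bigr)\sum_pb_p .
$$
To apply (b2), we used that $H$ is bounded and equals $M(\uu)-\sum_{i<j}g(u_i,u_j)+o(1)$ away from finitely many hyperplanes.

In the divisor-bounded setting, use the same weights with $\nu-2\eps$ in place of $\nu$, and let $\eps\to0$.
\end{proof}

\section{The construction of the sequences}

Call a function \emph{piecewise Lipschitz} if it is a finite sum of Lipschitz functions, each restricted to a convex polytope from which some faces may be omitted. Integrating out variables preserves this property.

Let $F_0$ be symmetric, piecewise Lipschitz and supported on balanced vectors. Suppose that, for some $\eta>0$, it vanishes at every vector with a subsum in $[\frac12-\eta,\frac12+\eta]$. For $|\av|<\frac12$, define $D(\av)$ by downward induction on $\dim\av$ from
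\begin{equation}\label{rec}
D(\av)+\sum_{r\ge1}\frac1{r!}\int_{\substack{\dim\vv=r\\|\av|+|\vv|<1/2}}D(\av,\vv)\,d\vv=-R_{F_0}(\av).
\end{equation}
Extend $F_0$ to a symmetric function $F$ by putting $F(\av,1-|\av|)=D(\av)$.

Equation \eqref{rec} says that $R_F(\av)=0$ for $|\av|<\frac12$. It also shows that $D(\av)=0$ for $|\av|\ge\frac12-\eta$. So $F$, like $F_0$, vanishes at vectors with a subsum within $\eta$ of $\frac12$. Therefore
\begin{equation}\label{zero}
R_F(\av)=0\qquad(|\av|\le\tfrac12+\eta).
\end{equation}
By \eqref{dual} we have $\int MF=0$, and hence
\begin{equation}\label{prime}
F(1)=-\int MF_0 .
\end{equation}
For squarefree $n=p_1\cdots p_k\in(x/2,x]$ with all $p_i\ge n^\nu$, put
$$
w_n=\Pi(\uu)F(\uu),\qquad u_i=\frac{\log p_i}{\log n}.
$$
Put $w_n=0$ for all other $n$. In particular $w_p=F(1)$.

\begin{lemma}\label{realise}
For any $B$ and any $\nu'<\nu$, the sequence $(w_n)$ satisfies {\rm(I)} and {\rm(II)} with parameters $(\frac12,0,\nu')$ when $x$ is large.
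\end{lemma}

\begin{proof}
No integer in the support of $w$ has a divisor in $(1,x^{\nu'}]$, so (II) is trivial.

For (I) we may ignore the restriction to squarefree numbers, at a total cost of $O_B(x^{1-\nu})$. We need only consider $m=p_1\cdots p_j\le x^{1/2}$ with all $p_i\ge(x/2)^\nu$, and $I\subseteq(x/2m,x/m]$. As in \cite[Lemma 2.2]{F}, we replace the sum over the prime factors $q_1,\dots,q_r$ of $n$ by an integral.

To do so, split the range of each $q_i$ into intervals of ratio $1+(\log x)^{-A}$, with $A$ large, and apply the Prime Number Theorem in each. The discontinuities of the summand lie on boundedly many hyperplanes in the variables $\log q_i$. The boxes meeting them contribute $O((x/m)(\log x)^{O(1)-A})$. Substituting $t=q_1\cdots q_r$ and $q_i=(mt)^{v_i}$, we obtain
$$
\sum_{n\in I}w_{mn}=\int_I\frac{\Pi(\av_t)R_F(\av_t)}{\log mt}\,dt+O\Bigl(\frac{x}{m\log^{B+2}x}\Bigr),\qquad
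\av_t=\Bigl(\frac{\log p_i}{\log mt}\Bigr)_{i\le j}.
$$
Since $|\av_t|\le\frac12+o(1)$, the integral vanishes by \eqref{zero}. As $\tau(m)\ll1$, summing over $m$ gives (I).
\end{proof}

It remains to choose $F_0$ so that $F\ge-1/\Pi$, for then $a_n=1+w_n$ is non-negative.

\begin{theorem}\label{t4}
Let $0.1634\le\nu<\frac15$. There is a choice of $F_0$ for which $w_n\ge-1$ for all composite $n$ and
$$
1+w_p\le T(\nu)-0.01926\,\delta^2/\nu^3 .
$$
If $\nu=0.1634$, then also $|w_n|\le\tau(n)$ for all composite $n$.
\end{theorem}

\begin{proof}
Put
$$
\Delta=\frac{\delta}{1.83},\qquad\kappa=\frac{3.506}{\nu^3\Delta^2}.
$$
In our range, $\Delta/(2\nu)\le0.306$ and $(\frac12-3\nu)/\Delta\le0.098$. Let $h=\kappa$ on those vectors with five components, all in $[\nu,\nu+\Delta]$, in which every pair has sum less than $\frac12$. Let $h=0$ elsewhere. Let $\phi$ be the indicator function of the balanced vectors with no subsum in $[\frac12-\eta,\frac12+\eta]$, where $\eta$ is sufficiently small in terms of $\nu$. We take
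$$
F_0=\phi\cdot(h-1/\Pi).
$$

\emph{The value at primes.} Let $B_j$ be the density of a sum of $j$ independent uniform variables on $[0,1]$. Use the coordinates $(u_i-\nu)/\Delta$, which have sum $1.83$. The section of the unit cube has volume
$$
B_5(1.83)=\frac{1.83^4-5\cdot0.83^4}{24}=0.36842\ldots.
$$
A pair with sum at least $\frac12$ leaves three coordinates with sum $v\le0.098$. So the condition on pairs removes a volume of at most
$$
10\int_0^{0.098}\frac{v^2}2(0.17+v)\,dv<0.0004 .
$$
Consequently
$$
6\int h>\frac{0.368\,\kappa\Delta^4}{20}>0.01926\,\frac{\delta^2}{\nu^3}.
$$
Since $M=6$ on the support of $h$, \eqref{prime} gives $1+F(1)=T(\nu)-6\int h+O(\eta)$. This is the stated bound for $w_p$.

\emph{Positivity.} On balanced vectors, $F+1/\Pi$ equals
$$
K:=\phi h+(1-\phi)/\Pi\ge0 .
$$
Set $K=0$ on other vectors. For $|\av|<\frac12$, let $E(\av)$ be the value of $F+1/\Pi$ at $(\av,1-|\av|)$. By \eqref{zero},
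\begin{equation}\label{E}
E(\av)+\sum_{r\ge1}\frac1{r!}\int_{\substack{\dim\vv=r\\|\av|+|\vv|<1/2}}E(\av,\vv)\,d\vv=\rho(\av)-R_K(\av).
\end{equation}
We must show that $E(\av)\ge0$ when $\dim\av$ is $3$, $2$ or $1$. This is clear if $|\av|\ge\frac12-\eta$, since then $D(\av)=0$.

Suppose that $|\av|<\frac12-\eta$. A subsum of $(\av,\vv)$ within $\eta$ of $\frac12$ must involve some, but not all, components of $\vv$. Hence, uniformly in $\av$,
\begin{equation}\label{thin}
R_K(\av)=R_{\phi h}(\av)+O(\eta).
\end{equation}

If $\dim\av=3$, then $R_h(\av)=0$. By \eqref{E} and \eqref{thin}, $0\le E(\av)\le\rho(\av)$.

Next let $\av=(u_1,u_2)$, and put $\sigma=(u_1+u_2-2\nu)/\Delta$. Then
\begin{equation}\label{pair}
E(\av)\ge\rho(\av)-R_h(\av)-\int_{\nu\le v<1/2-|\av|}\rho(\av,v)\,dv-O(\eta).
\end{equation}
The second and third terms on the right vanish unless $1-|\av|\ge3\nu$, so we may assume this. Lemma \ref{buch} then gives $\nu\Pi(\av)\rho(\av)\ge0.5607$. We have $R_h(\av)\le\frac16\kappa\Delta^2B_3(1.83-\sigma)$ and $\Pi(\av)\le\nu^2(1+0.306\sigma)^2$. Thus
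$$
\nu\Pi(\av)R_h(\av)\le\frac{3.506}6\,Q(\sigma),\qquad Q(\sigma)=B_3(1.83-\sigma)(1+0.306\sigma)^2 .
$$
Here $B_3(1.83-\sigma)$ equals $\frac34-(\sigma-0.33)^2$ on $[0,0.83]$ and $\frac12(1.83-\sigma)^2$ on $[0.83,1.83]$. The function $Q$ increases up to $\sigma=0.5186\ldots$ and decreases afterwards, and its maximum is less than $0.9592$. So $\nu\Pi(\av)R_h(\av)<0.5605$.

The integral in \eqref{pair} is non-zero only if $\sigma\le0.098$. In that case $Q(\sigma)<0.75$, so $\nu\Pi(\av)R_h(\av)<0.44$. Also $\nu\Pi(\av)$ times the integral is at most $0.57\log((\frac12-2\nu)/\nu)<0.04$. In both cases $E(\av)>0$ for small $\eta$.

Finally let $\av=(u)$. Combining \eqref{E} in dimensions one and two gives
$$
E(u)=\Bigl(\rho(u)-\int\rho(u,v)\,dv\Bigr)+\Bigl(\int R_K(u,v)\,dv-R_K(u)\Bigr)+\frac12\iint E(u,v,v')\,dv\,dv',
$$
where the arguments in each integral have sum less than $\frac12$. By Lemma \ref{buch}, the first bracket is at least
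$$
\frac1{\nu u}\Bigl(0.5-0.57\log\frac{1/2-\nu}{\nu}\Bigr)>\frac{0.08}{\nu u}.
$$
Every pair in the support of $h$ has sum less than $\frac12$, so $\int R_{\phi h}(u,v)\,dv=4R_{\phi h}(u)$. By \eqref{thin}, the second bracket is therefore at least $-O(\eta)$. The last term is non-negative. Thus $E(u)>0$ for small $\eta$.

\emph{The divisor bound.} Let $\nu=0.1634$. On balanced vectors $\Pi F$ is $-1$ or $0$, except on the support of $h$. There $\Pi F<\kappa/5^5<26$, while $\tau(n)=32$. For unbalanced vectors with at least two components, \eqref{E} gives $E(\av)\le\rho(\av)$. Hence $1+w_n\le0.57/\nu<4\le\tau(n)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
On the support of $g$ we have $1-u_1-u_2\ge3\nu$. With $\ell=\delta/\nu$, Lemma \ref{buch} gives
\begin{equation}\label{G}
G(\nu)\le\frac{0.5644}{\nu}\,J,\qquad
J=\frac43\iint\limits_{\substack{0\le\xi_1,\xi_2\le1/2\\ \xi_1+\xi_2\le5/8}}\frac{\ell^2\,(\frac58-\xi_1-\xi_2)}{(1+\ell\xi_1)(1+\ell\xi_2)}\,d\xi_1\,d\xi_2 .
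\end{equation}
This bound decreases as $\nu$ increases.

Take $\nu=0.165$, so that $\ell=35/33$, and put $Y=5\ell/8$. Without the conditions $\xi_i\le\frac12$, the expression for $J$ would equal
$$
\frac8{3\ell}\int_0^Y(Y-y)\frac{\log(1+y)}{2+y}\,dy=\frac{88}{35}\times0.018207\ldots<0.04579 .
$$
By Jensen's inequality, the two omitted corners contribute at least
$$
\frac83\cdot\frac{\ell^2}{6\cdot8^3}\cdot\frac1{(1+17\ell/32)(1+\ell/32)}>0.0006 .
$$
Hence $G(\nu)<0.1546$ for $0.165\le\nu<\frac15$. Lemma \ref{T} and Theorem \ref{t3} give the first part of Theorem \ref{t2} in this range. Larger $\nu$ are covered by \cite[Theorem 2.7]{FM}.

For the second part, apply Theorem \ref{t4} with $\nu=0.1634$. Here $0.01926\,\delta^2/\nu^3>0.1478$, so $F(1)<-1$ by Lemma \ref{T}. Divide $w$ by $|F(1)|$ and take $b_n=1$. Then $a_n\ge0$ and $|w_n|\le\tau(n)$ for all $n$, while $a_p=0$ for every prime $p$. Lemma \ref{realise} completes the proof of Theorem \ref{t2}.

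We turn to Theorem \ref{t1}(i). By \eqref{G},
$$
G(\nu)\le0.5644\cdot\frac43\cdot\frac{5^3-2}{6\cdot8^3}\cdot\frac{\delta^2}{\nu^3}<3.8\,\delta^2
$$
for small $\delta$. Lemma \ref{T} and Theorem \ref{t3} give the lower bound for $C^-(\nu)$. Next apply Theorem \ref{t4} and Lemma \ref{realise} with a parameter decreasing to $\nu$. This gives
$$
C^-(\nu)\le S(\nu)-2.407\,\delta^2+O(\delta^4),
$$
and the upper bound follows.

For divisor-bounded sequences, use \eqref{vanish} with $\lambda_d=\mu(d)$. Rough numbers which are not squarefree are negligible, and $O((\delta+\eps)^4x/\log x)$ rough numbers up to $x$ have five prime factors. Let $\mathcal N$ be the set of rough $n$ with exactly three prime factors, all less than $\sqrt n$. The values of $M$ and (b1) give
$$
\sum_pw_p=2\sum_{n\in\mathcal N}w_n+\bigl(O_\varrho(\delta^4+\eps)+o(1)\bigr)\sum_pb_p .
$$
Since $w_n\ge-b_n$, (b2) yields $C^-_\varrho(\nu)\ge S(\nu)-O_\varrho(\delta^4)$.

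Lastly, let $\nu=(1-\delta)/3$. Rough numbers now have at most three prime factors, and $O((\delta+\eps)^2x/\log x)$ of those up to $x$ have exactly three. The same use of \eqref{vanish} gives $C^+_\varrho(\nu)\le1+O_\varrho(\delta^2)$.

For the other bound, take $F_0=8/\delta$ on all vectors with three components. For small $\delta$ these are balanced, and their subsums stay away from $\frac12$. By \eqref{rec}, for $\nu\le u<\frac12$,
$$
F(u,1-u)=-\frac4\delta\max(0,1-2\nu-u)\ge-4\ge-\frac1{u(1-u)} .
$$
By \eqref{prime},
$$
F(1)=2\cdot\frac1{3!}\cdot\frac8\delta\cdot\frac{\delta^2}2=\frac43\delta .
$$
Thus $w_n\ge-1$ for all $n$. Applying this construction and Lemma \ref{realise} with a parameter decreasing to $\nu$, we obtain $C^+(\nu)\ge1+\frac43\delta$.
\end{proof}

\end{document}
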